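# On jamming percolation with sheets: a Vogel–Fulcher transition in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study kinetically constrained models whose frozen structures are built from directed sheets instead of directed chains. Jeng and Schwarz showed that the known proof of a glassy transition in jamming percolation needs a "No Parallel Crossing" rule, which chains cannot obey in three dimensions. For every $d\ge2$ we give a short-range model on $\mathbb Z^d$ whose sheets obey this rule and the "No Perpendicular Crossing" rule. We identify its critical density $\rho_c$ and prove that the frozen fraction jumps there. We also prove that the crossover length, the culling time and the relaxation time all lie between $\exp[(\rho_c-\rho)^{-a}]$ and $\exp[(\rho_c-\rho)^{-b}]$, for constants $0<a<b$. No scaling hypothesis is used. For $d=3$ this establishes the behavior that Toninelli, Biroli and Fisher predicted for sheet-like models.

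## I. Introduction

The relaxation time of a supercooled liquid is commonly fitted by a Vogel–Fulcher law, the exponential of an inverse power of the distance to a putative transition. Kinetically constrained models test whether steric constraints alone can produce such a law [1]. Each of them comes with a correlated percolation problem, in which mobile particles are culled repeatedly and the survivors are frozen.

Toninelli, Biroli and Fisher (TBF) proposed planar models, called jamming percolation, in which the frozen fraction jumps at a nontrivial density while length and time scales diverge in this way [2]. Their frozen structures are directed percolation chains that anchor one another at T-junctions. Jeng and Schwarz found that the argument locates the critical point only if parallel chains cannot cross without touching [3,4]. The spiral model has this property [5]. Toninelli and Biroli proved that its transition is glassy, assuming a conjecture on the anisotropy of critical directed percolation [6]. A polynomial anisotropy bound was later proved, using planarity, by Duminil-Copin, Tassion and Teixeira [7]. Hartarsky placed the spiral threshold within a general planar theory [8].

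Much less is known above two dimensions. General theory gives a nontrivial critical density but does not describe the transition [9]. Jeng and Schwarz showed that three-dimensional chains can always pass one another, so that the TBF proof has no direct extension [4]. Ghosh, Teomy and Shokef argued for a discontinuous transition in a three-dimensional chain model, taking the anisotropic scaling of directed percolation as an input [10].

TBF had themselves suggested two generalizations [2]. They expected chains to give a doubly exponential slowing down, and directed sheets a single exponential, as in the plane. They neither defined nor analyzed a sheet model.

In this paper we define one in every dimension and prove the predicted behavior, with upper and lower bounds. The overall scheme, growing voids below the threshold and nested anchored structures at it, is that of TBF. Its two quantitative inputs must be rebuilt without planarity. The first is that critical sheets are flat, which we prove by a renormalization modelled on Ref. [7] and related in spirit to Ref. [11]. The second is a differential inequality that extends Durrett's edge-speed argument [12] to paths that can backtrack. It makes the critical void polynomially large in $1/(\rho_c-\rho)$, which limits the divergence to a single exponential.

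## II. The class of models

Fix $d\ge2$ and signs $s_{ij}=-s_{ji}\in\{\pm1\}$ for $i\ne j$. Define the neighbor sets
$$\mathcal N_{ij}=\{e_j,\ e_j+s_{ij}e_i\}.$$
A site $x\in\mathbb Z^d$ is *$i$-supported* by a set $S$ if, for every $j\ne i$, both $x+\mathcal N_{ij}$ and $x-\mathcal N_{ij}$ meet $S$. It is *supported* if it is $i$-supported for some $i$. For $d=2$ and $s_{12}=1$ this is the spiral model. For $d=3$ the rule involves the 18 nearest and next-nearest neighbors.

Sites are initially occupied independently with probability $\rho$. In each round of culling, every occupied site not supported by the occupied set is vacated. The rule is monotone and invariant under $x\mapsto-x$. The state of $x$ after $t$ rounds depends only on $x+Q_t$, where $Q_t=[-t,t]^d$.

A set is *stable* if it supports all its sites. The sites that are never vacated are *frozen*, and they form the largest stable occupied set. Let $\theta_t(\rho)$ be the density after $t$ rounds, $\theta=\lim_t\theta_t$, and $\rho_c=\inf\{\rho:\theta(\rho)>0\}$. We consider three scales.

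- The *crossover length* $\Gamma$ is the supremum of those $L$ for which the torus of side $L$ has a frozen site with probability at least $1/2$.
- The *culling time* $\tau$ is the first $t$ with $\theta_t(\rho)\le\theta(\rho_c)/2$.
- The *relaxation time* $T_{\rm rel}$ is the inverse spectral gap of the dynamics in which each unsupported site is resampled at rate one. Thus $T_{\rm rel}=\sup_f\operatorname{Var}f/\mathcal D(f)$ over nonconstant local functions. Here $\mathcal D(f)=\sum_x\mathbb E[c_x\operatorname{Var}_xf]$, and $c_x$ indicates that $x$ is unsupported.

Put $k=d-1$. The *type-$i$ coordinates* of $x$ are its lateral position and its height,
$$y=(x_j)_{j\ne i},\qquad h=h_i(x)=2x_i-\sum_{j\ne i}s_{ij}x_j .$$
They map $\mathbb Z^d$ bijectively onto $\mathbb L=\{(y,h)\in\mathbb Z^k\times\mathbb Z: h+\sum_j y_j\text{ even}\}$. The vector $e_i$ becomes $(0,2)$, and $\mathcal N_{ij}$ becomes $\{(\hat e_j,1),(\hat e_j,-1)\}$, where $\hat e_j$ is a lateral unit vector. When the type is irrelevant we number the lateral coordinates $1,\dots,k$. We write $\Lambda_r=[-r,r]^k$.

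A *sheet* over a lateral box, or over all of $\mathbb Z^k$, is a graph $\{(y,g(y))\}\subset\mathbb L$ with $|g(y)-g(y')|=1$ for neighboring $y,y'$. An infinite sheet is stable. Let $\rho_s$ be the infimum of the densities at which an infinite occupied sheet exists with positive probability. This is a variant of the Lipschitz percolation threshold [13], and it depends only on $d$.

Jeng and Schwarz call the parallel and perpendicular crossing rules Properties A and B. Sheets have both. For a sheet of any type, the quantity $h-g(y)$ is even, and a nearest-neighbor step in $\mathbb Z^d$ changes it by at most 2. Hence a nearest-neighbor path cannot cross a sheet without landing on it. The two sites of $x\pm\mathcal N_{ij}$ are the successive sites of such a path from $x$. A supporting neighbor therefore cannot lie beyond a sheet unless the same neighbor set meets that sheet.

**Theorem.** *For every $d\ge2$ and every choice of signs:*

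1. *$\rho_c=\rho_s$, and $1/2\le\rho_s<1$.*
2. *$\theta(\rho_c)>0$.*
3. *There are constants $0<a<b<\infty$ such that, at $\rho=\rho_c-\varepsilon$ with $\varepsilon>0$ small enough,*
$$\exp(\varepsilon^{-a})\le\Gamma,\ \tau,\ T_{\rm rel}\le\exp(\varepsilon^{-b}).$$

Below, $c$ and $C$ are positive constants depending only on $d$, and *dyadic* means one of $2,4,8,\dots$. We use Hoeffding's inequality and three standard tools [14]. These are Russo's formula, Harris's inequality (decreasing events are positively correlated), and the BK inequality (local decreasing events occur disjointly with probability at most the product of their probabilities).

## III. Identifying the critical point

Sheets have a dual description in terms of paths [13]. A *path* in $\mathbb L$ has steps of three kinds:

- a *slide* by $(\pm\hat e_j,-1)$, always allowed;
- a *drop* by $(0,-2)$, always allowed;
- a *climb* by $(0,2)$, allowed only into an initially vacant site.

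The existence of a path is a decreasing event. The law of the paths is invariant under translations of $\mathbb L$, and under reflections and permutations of the lateral coordinates.

Suppose that the paths which start at height at most 0 and stay over $\Lambda$ reach a finite greatest height $\bar h(y)$ in each column. Slides and parity force neighboring values to differ by exactly 1, and the next site up must be occupied. Thus
$$\bar h+2\ \text{ is an occupied sheet over }\Lambda. \tag{1}$$

A void advances along these paths regardless of the other types of support. The *cone* of $(y,h)$ is the set of sites $(y',h')$ with $h'\le h-\|y'-y\|_1$.

**Lemma 1.** *Let $x_0,\dots,x_n$ be a path in type-$i$ coordinates. If the cone of $x_0$ is vacant, then $x_n$ is vacant after $2n$ rounds.*

*Proof.* We show by induction on $m$ that each site $x$ in the cone of $x_m$ is vacant after $2m+h(x_m)-h(x)$ rounds. A slide or drop shrinks the cone and does not decrease this bound. After a climb, only the surface of the new cone needs attention. Its apex is vacant from the start, and we proceed by induction on the lateral distance to the apex.

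Let $x$ be another surface site. For $j\ne i$, the set $x-\mathcal N_{ji}$ consists of $x+(0,-2)$ and $x+(s_{ij}\hat e_j,-3)$, both in the old cone. Let $\hat e$ be a lateral unit step toward the apex. Then $x+(\hat e,-1)$ is in the old cone, and $x+(\hat e,1)$ is a surface site closer to the apex. All these sites are vacant one round before the time claimed for $x$. At that point $x$ is neither $j$-supported nor $i$-supported. ∎

For even $n$, an *$n$-route* is a path over the base $[0,n]\times[-n,n]^{k-1}$ that does not climb in the face $y_1=0$. Routes over bases laid end to end use disjoint sets of vacancies. We need two random variables.

- $M_n$ is the smaller of $n$ and the greatest height at which an $n$-route from the origin reaches the column $n\hat e_1$.
- $X_n$ is the least even $t\ge0$ such that an $n$-route with all heights in $[-t,0]$ joins the origin to $(n\hat e_1,-t)$.

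Both are even, and $-n\le-X_n\le M_n\le n$. Put $\mu_n(\rho)=\mathbb E M_n$.

Slides and drops lead from the origin to every site over the base at height at most $-kn$. They also lead from every such column at height at least $dn$ to $(n\hat e_1,n)$. So $M_n$ is realized by a self-avoiding route with $|h|\le dn+1$. This route has at most $Cn^d$ steps, and $\mu_n$ is a polynomial in $\rho$.

Let $B(p,R)$ be the Euclidean ball in $\mathbb Z^d$. Let $G(p,R)$ be the event that, if $B(p,R)$ is made vacant, then $B(p,R+1)$ is vacant after $\lfloor\sqrt{R/d}\rfloor$ rounds.

**Proposition 2.** *Suppose $\mu_N(\rho)\ge\gamma N$ with $0<\gamma\le1$. For a sufficiently large constant $C_0$, and all integers $R\ge R_0:=\lceil(C_0N^d/\gamma^2)^4\rceil$,*
$$\mathbb P(G(p,R)\text{ fails})\le\exp(-R^{1/5}).$$

*Proof.* Let $u$ be a unit vector. In type-$i$ coordinates $u\cdot x=\alpha h+\beta\cdot y$, with $\alpha=u_i/2$ and $\beta_j=u_j+s_{ij}u_i/2$. Its values on $\mathcal N_{ij}$ are $\beta_j\pm\alpha$. Put
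$$\kappa(u)=\min_i\Big(\max_{j\ne i}|\beta_j|-|\alpha|\Big).$$
If $\kappa(u)>0$, then for each $i$ some set $\pm\mathcal N_{ij}$ lies in $\{u\cdot x\le-\kappa(u)\}$. Consequently
$$\text{a vacant half-space }\{u\cdot x\le r\}\text{ advances by }\kappa(u)\text{ in each round.} \tag{2}$$

Let $t=\lfloor\sqrt{R/d}\rfloor$ and $n=CN^dT$, where $T$ is the largest integer for which $4dn\le t$. Then $\gamma^2T\ge8R^{1/4}$ if $C_0$ is large. We claim that if $\{u\cdot x\le-2\}$ is made vacant, the origin is vacant after $t$ rounds, except with probability $e^{-\gamma^2T/8}$. If $\kappa(u)\ge1/(2dn)$, this follows from (2).

Otherwise, fix $i$ with $|\beta_j|\le|\alpha|+1/(2dn)$ for all $j\ne i$. Since $|u_j|\le|\beta_j|+|\alpha|$, we have $|\alpha|\ge1/(4\sqrt d)$. By the symmetry $x\mapsto-x$ we may take $\alpha>0$. Let $\beta'$ be $\beta$ with each coordinate clipped to $[-\alpha,\alpha]$. The function $\phi=\alpha h+\beta'\cdot y$ does not increase along slides or drops, and it differs from $u\cdot x$ by at most 1 on $Q_{2n}$.

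Let $h_0$ be the largest even integer at most $\gamma NT/2$. Let $x_0=(\pm TN\hat e_1,-h_0)$, with the sign chosen so that $\phi(x_0)\le-\alpha h_0\le-3$. Within $Q_{2n}$, the cone of $x_0$ lies in the vacant half-space.

Lay $T$ routes end to end from $x_0$ to the column of the origin. Their height gains are independent copies of $M_N\in[-N,N]$. By Hoeffding's inequality they sum to at least $h_0$, except with probability $e^{-\gamma^2T/8}$. After some final drops we have a path of at most $n$ steps from $x_0$ to the origin. Lemma 1 proves the claim, since only $Q_{2n}$ affects the origin during $2n$ rounds.

Now take $p=0$ and $R<|x|\le R+1$, and put $u=x/|x|$. If $x'\in x+Q_t$ and $u\cdot(x'-x)\le-2$, then $|x'|^2\le(R-1)^2+R\le R^2$. So the vacant ball contains the relevant part of the half-space at $x$. A union bound over $x$ gives failure probability at most $(2R+3)^d\exp(-R^{1/4})\le\exp(-R^{1/5})$. ∎

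If $\mu_N(\rho)>0$ for some $N$, then with positive probability a ball is vacant and grows forever. By ergodicity $\theta(\rho)=0$. This is impossible for $\rho>\rho_s$, so continuity gives
$$\mu_N(\rho_s)\le0\quad\text{for every even }N. \tag{3}$$

The next statement replaces the anisotropy conjecture of Ref. [6]. Its proof is in Appendix A.

**Proposition 3.** *We have $1/2\le\rho_s<1$. There are constants $z<1$ and $A$ such that, at $\rho=\rho_s$:*

*(a) $\mathbb EX_N\le AN^z$ for all dyadic $N$;*

*(b) for all large dyadic $\ell$, with probability at least $1/2$ there is an occupied sheet over $\Lambda_\ell$ with heights in $[1,C\ell^z]$.*

So at the threshold a path loses only a sublinear amount of height. We now show that extra vacancies give a linear gain.

**Proposition 4.** *For even $N$ and $0<\rho<1$, we have $-\mu_N'(\rho)\ge N-\mu_N(\rho)$.*

*Proof.* Let $\omega^x$ be the configuration $\omega$ with $x$ made vacant. Russo's formula gives
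$$-\mu_N'\ge\sum_x\mathbb E[M_N(\omega^x)-M_N(\omega)].$$
We show that each hyperplane $y_1=j$, for $1\le j\le N$, contributes at least $2\mathbb P(M_N<N)$. This suffices, because $N-\mu_N\le2N\,\mathbb P(M_N<N)$.

Write $V^+=V+(0,2)$ for any set $V$. Let $\mathcal A$ be the set reached from the origin by routes confined to $y_1\le j-1$. It is closed under drops. It is almost surely bounded above, since two fully occupied consecutive levels cannot be passed. Given $\mathcal A$, the sites outside $P:=\mathcal A^+$ are still independent with density $\rho$. Let $Z$ be the set of sites of the hyperplane reached from $\mathcal A$ by one slide, and let $Y=Z^+\setminus Z$.

Define $m(Z,P)$ in the same way as $M_N$, but using routes that start in $Z$ and never climb into $P$. After its last visit to $\mathcal A$, a route to the final column enters $Z$. It cannot then climb into $P$, since such a climb starts in $\mathcal A$. Hence $M_N=m(Z,P)$.

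Making a site $x\in Y$ vacant allows a climb into it from $Z$, so $M_N(\omega^x)\ge m(Z\cup\{x\},P)$. Since $m$ is a maximum over starting points,
$$\sum_{x\in Y}[M_N(\omega^x)-M_N(\omega)]\ge m(Z^+,P)-M_N\ge m(Z^+,P^+)-M_N .$$
The last step uses $P\subset P^+$. By vertical translation invariance, the conditional law of $m(Z^+,P^+)$ given $\mathcal A$ is that of $\min(N,M_N+2)$. The right side therefore has mean $2\mathbb P(M_N<N)$. ∎

Integrating, and using $\mu_N(\rho_s)\ge-AN^z$, we obtain for dyadic $N$
$$\mu_N(\rho_s-\varepsilon)\ge N-e^{-\varepsilon}(N+AN^z)\ge\varepsilon N/2-AN^z. \tag{4}$$
This is positive for large $N$. So $\theta=0$ below $\rho_s$, and part 1 of the Theorem follows.

Equation (4) also bounds $\Gamma$ and $\tau$ from above. Let $\rho=\rho_c-\varepsilon$ and $\rho'=\rho_c-\varepsilon/2$, and take the least dyadic $N$ with $AN^{z-1}\le\varepsilon/8$. Proposition 2 applies at both densities with $\gamma=\varepsilon/8$, and
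$$\varepsilon^{-1}\le R_0\le\varepsilon^{-C}.\qquad\text{Put }D=\lceil\exp(R_0^{d+1})\rceil. \tag{5}$$

Produce density $\rho$ from density $\rho'$ by independently marking sites for deletion, each with probability at least $\varepsilon/2$. A ball of radius $R_0$ is fully marked with probability at least $\exp(-CR_0^d\log R_0)$. So with probability $1-o(1)$ as $\varepsilon\to0$, some such ball $B(p,R_0)\subset Q_D$ is fully marked.

Choose $p$ using the marks alone. With probability $1-o(1)$, the independent $\rho'$-configuration satisfies $G(p,R)$ for all $R\ge R_0$. The origin is then vacated within $CD^{3/2}$ rounds, so $\theta_t=o(1)$ for $t\ge CD^{3/2}$.

On a torus of side $L\ge3D$, apply the same argument to the periodic lift, up to radius $\sqrt d\,L$. The union bound in Proposition 2 involves only windows of radius at most $\sqrt L$, so it is unchanged. Hence $\Gamma\le3D$. Once we know that $\theta(\rho_c)>0$, we also have $\tau\le CD^{3/2}$.

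## IV. Property B and the discontinuity

Fix a dyadic $\lambda\ge8d^3$. An *$\ell$-cage* about $v$ consists of $2d$ occupied sheets, each over the lateral box of radius $\lambda\ell$ about $v$. For each $i$ it has one type-$i$ sheet with $h_i(x-v)\in[\ell,2\ell]$ and one with $h_i(x-v)\in[-2\ell,-\ell]$.

Its *interior* is the set of sites of $v+Q_{\lambda\ell}$ lying strictly between the two sheets for every $i$. Its *wall* is the set of other sites of this cube lying weakly between them for every $i$. Antisymmetry of the signs gives $\sum_ih_i(x)^2\ge4|x|^2$, so the interior and the wall lie in $B(v,\sqrt d\,\ell)$. The interior contains every $x$ with $\|x-v\|_\infty<\ell/(d+1)$.

A nearest-neighbor path can leave the interior only through the wall. As in Section II, this gives, for either sign $\sigma$:

$(\ast)$ *If $x$ is interior and some site of $x+\sigma\mathcal N_{ij}$ is not, then $x+\sigma\mathcal N_{ij}$ meets the wall.*

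Each slab in the definition of a cage contains $c\ell^{1-z}$ disjoint translates of the box in Proposition 3(b), taken at scale $\lambda\ell$. Lowering the density by at most $\ell^{-2d}$ changes the sheet probability in each box by at most $C\ell^{-d}$. Hence, for large dyadic $\ell$,
$$\mathbb P_\rho(\text{no $\ell$-cage about }v)\le\exp(-c\ell^{1-z})\qquad\text{if }\rho\ge\rho_c-\ell^{-2d}. \tag{6}$$

**Lemma 5.** *Suppose each cage in a family is assigned some cages of the family as anchors, with two properties. Each site of its wall is interior to one of its anchors. Its sheets extend laterally at least one site beyond the interior of each of its anchors. Then all the walls are frozen.*

*Proof.* Let $S$ consist of the sites that lie on a sheet of some cage and in the interior of one of that cage's anchors. Then $S$ is occupied and contains all the walls. Let $x\in S$ lie on a type-$i$ sheet and inside the anchor $\mathcal C$. For each $j\ne i$ and each sign $\sigma$, the sheet has a site in $x+\sigma\mathcal N_{ij}$. Either that site is interior to $\mathcal C$, and so in $S$, or by $(\ast)$ the neighbor set meets the wall of $\mathcal C$. Thus $S$ is stable. ∎

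To prove the jump, work at $\rho_c$. Take $\ell_n=\ell_0\lambda_1^n$, with $\lambda_1\in[2d^2,4d^2]$ dyadic. If $\ell_0$ is large, (6) shows that with positive probability there is an $\ell_n$-cage about the origin for every $n$. Each may be anchored to the next. By Lemma 5 their walls are frozen, so $\theta(\rho_c)>0$. This is part 2 of the Theorem.

For the lower bounds we use cages of a single size. Call a configuration *caged* if there is an $\ell$-cage about every site. Anchoring each cage to all those centered within distance $\sqrt d\,\ell$ shows that all its walls are frozen.

Let $F_L$ be the event that the origin is frozen once all sites outside $Q_L$ are filled. These events decrease with $L$, and each contains the event that the origin is frozen. Moreover,
$$\text{in a caged configuration, }F_{d\ell}\text{ implies that the origin is frozen.} \tag{7}$$
To see this, intersect a stable set witnessing $F_{d\ell}$ with the interior of the cage about the origin. By $(\ast)$, the union of this set with the frozen set is stable.

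Now let $\rho=\rho_c-\varepsilon$, and let $\ell$ be the largest dyadic number with $\ell^{-2d}\ge\varepsilon$. Put $t=\lceil\exp(\ell^{(1-z)/2})\rceil$. Coupling with density $\rho_c$ gives $\mathbb P(F_L)\ge\theta(\rho_c)-o(1)$ for $L\le d\ell+1$.

*Crossover length.* By (6), the periodic lift of the torus of side $t$ is caged with probability $1-o(1)$. So $\Gamma\ge t$.

*Culling time.* Fill all sites outside $Q_t$, which does not affect the origin for $t$ rounds. The result is caged with probability $1-o(1)$. By (7), $\theta_t\ge\theta(\rho_c)-o(1)$, so $\tau\ge t$.

*Relaxation time.* Take $f=\mathbf 1_{F_L}$ with $L=d\ell+1$. Since $\theta(\rho_c)/2\le\mathbb Ef\le\rho_c$, its variance is at least $c$. An unsupported site of $Q_{L-1}$ belongs to no stable occupied set, so flipping it does not change $f$.

For $x\in Q_L\setminus Q_{L-1}$, vacate $x$ and fill the outside of $Q_L$. If the result is caged, then (7) gives $f=\mathbf 1_{F_{d\ell}}$ for both states of $x$. Hence $\mathcal D(f)\le C\ell^{2d}\exp(-c\ell^{1-z})$, and $T_{\rm rel}\ge t$ for small $\varepsilon$.

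These are the lower bounds in part 3, for any $a<(1-z)/(4d)$. The remaining upper bound, on $T_{\rm rel}$, is proved in Appendix B.

## V. Discussion

The obstruction found in Ref. [4] belongs to chains, not to three dimensions. With objects of codimension one, both crossing rules hold, and the TBF scenario occurs in every dimension with a single exponential. The proof also exhibits two-step culling. As $\varepsilon\to0$, the density stays above $\theta(\rho_c)-o(1)$ for $\exp(\varepsilon^{-a})$ rounds, and is $o(1)$ after $\exp(\varepsilon^{-b})$ rounds.

For $d\ge3$ these models are not stacks of planar ones. They have no stable chains at all: no nonempty stable set lies within bounded distance of a subspace of codimension two. Indeed, $\kappa(u)\le0$ means that for some $i$,
$$u_j^2\le-s_{ij}u_iu_j\quad\text{for all }j\ne i. \tag{8}$$
This forces $|u_j|\le|u_i|$, and by antisymmetry it cannot hold for two values of $i$. So these directions form $2d$ disjoint closed sets, labelled by $i$ and the sign of $u_i$. A great circle is connected and contains antipodal points, so it contains a direction with $\kappa>0$. Applying (2) to the circle orthogonal to the subspace proves the assertion.

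Our exponents $a$ and $b$ are far apart, and we have not shown that a single Vogel–Fulcher exponent exists. Nor do the results decide the nature of the transition in the three-dimensional chain models of Ref. [4].

## Appendix A: Proof that critical sheets are flat

The idea is that unusually cheap paths occur at every scale at the threshold. Using them saves a fixed fraction of the height lost at each scale.

**1. Tails.** Routes in disjoint layers are independent, and drops are free. So for even $t,t'\ge0$,
$$\mathbb P(X_n>t+t'+2)\le\mathbb P(X_n>t)\,\mathbb P(X_n>t').$$
If $\mathbb EX_n\le m$ with $m\ge1$, Markov's inequality then gives
$$\mathbb P(X_n>6jm)\le2^{-j}\quad(j=0,1,\dots),\qquad\mathbb EX_n^2\le216\,m^2. \tag{A1}$$
Laying routes end to end shows that $X_{jn}$ is at most a sum of $j$ independent copies of $X_n$.

**2. Transfers.** A *transfer* of radius $r$ and depth $t$ is the following event. Any site over $\Lambda_r$ at height at least $0$ is joined to any site over $\Lambda_r$ at height at most $-t$, by a path over $\Lambda_{2r}$ whose heights lie between those of its endpoints.

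*Claim.* Let $A\ge1$ and $z\in[1/2,1]$, and let $r$ be dyadic. Suppose $\mathbb EX_n\le An^z$ for all dyadic $n\le r$. Then a transfer of radius $r$ and some even depth $t\le C_1Ar^z$ has probability at least $1/2$. The constant $C_1$ depends only on $d$.

For $y\in\Lambda_r$, let $y^{(n)}$ be $y$ with each coordinate rounded toward zero to a multiple of $n$. Then $y^{(2r)}=0$, and $y^{(n)}$ is joined to $y^{(2n)}$ by at most $k$ axis moves of length $n$ in $n\mathbb Z^k\cap\Lambda_r$.

Starting at height $-2k$, stack $k$ layers for each of $n=2,4,\dots,r$, and then for each of $n=r,\dots,4,2$. A layer of scale $n$ has depth $6j_nAn^z$, rounded down to an even integer, where $j_n=C(1+\log_2(r/n))$ with $C$ a large integer. Require that in each layer every one of the at most $2k(3r/n)^k$ axis moves can be made by a route from top to bottom. By (A1) and a union bound, all requirements hold with probability at least $1/2$.

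We can then go from any column to column $0$ through the upper layers, and from there to any column through the lower layers. Unused layers are passed by drops, and at most $k$ slides are needed at each end. Leave a further depth $2k$ at the bottom. The total depth is at most $C_1Ar^z$, because $\sum_{m\ge0}(1+m)2^{-m/2}<\infty$. This proves the claim.

**3. Shortcuts.** Fix positive even integers $\ell$ and $w$. A *leg* is a path stopped when its lateral displacement first reaches $\ell$ in the supremum norm, or its height first changes by at least $w$. Its height changes by at most $w+1$. It is a *shortcut* if its height change is greater than $-w$. Let $\pi(\ell,w)$ be the probability that some shortcut starts in $[0,\ell)^k\times[0,w)$, and put $\delta=(4\cdot5^d)^{-4}$.

We show that $\pi(\ell,w)<\delta$ implies an infinite occupied sheet. Tile $\mathbb L$ by translates of this box. Suppose a path leads from height at most $0$ to height at least $jw$ in column $0$, with $j$ large. Take it to be self-avoiding and to start at height $-1$ or $0$. Cut it into $n$ legs and a remainder, so that $n\ge j/2-1$.

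Each leg that is not a shortcut loses at least $w$, and every other piece gains at most $2w$. So at least $n/4$ of the legs are shortcuts, and they use disjoint vacancies. There are at most $2(2n+4)^k$ choices for the first box, $5^d$ for each later starting box, and $2^n$ for the set of shortcuts. By the BK inequality, the probability of such a path is at most
$$\sum_{n\ge j/2-1}2(2n+4)^k(2\cdot5^d)^n\delta^{n/4},$$
which tends to zero as $j\to\infty$. So $\bar h(0)$ is almost surely finite. Slides make $\bar h$ finite everywhere, and (1) gives the sheet.

The probability $\pi(\ell,w)$ is a polynomial in $\rho$, so $\pi(\ell,w)<\delta$ implies $\rho>\rho_s$. At $\rho=1$ we have $\pi(4,2)=0$, whence $\rho_s<1$. Also $\rho_s\ge1/2$, since a sheet contains infinite directed chains with two choices at each step. From now on $\rho=\rho_s$, and therefore
$$\pi(\ell,w)\ge\delta\quad\text{for all positive even }\ell,w. \tag{A2}$$

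**4. Proof of (a).** Fix a negative power of two $\eta$ with $(3C_1+12)\eta\le1/8$. We will choose a large dyadic $K$, then $z\in[1/2,1)$, and set $A=K$. For $N\le K$ the bound follows from $X_N\le N$. Let $N\ge2K$, and assume the bound at all smaller dyadic scales. Put
$$n=N/K,\qquad s=An^{z-1},\qquad\ell=N/32,\qquad r=\eta\ell .$$
Then $\mathbb EX_n\le sn$, and $r\ge n$ if $K$ is large. Choose even integers $w\in[s\ell/4,s\ell/3]$ and $q\in[sr,2sr]$. Step 2 gives a transfer of radius $r$ and depth $t\le C_1Ar^z\le C_1sr$.

A shortcut from $(y,h)$ to $(y',h')$ either gains height $w$, or moves laterally by $\ell$ and loses less than $w$. In both cases
$$h'-h+s\|y'-y\|_\infty\ge w .$$
Round $y$ and $y'$ to $r\mathbb Z^k$. Round $h$ up and $h'$ down to $q\mathbb Z$. The number of outcomes is bounded in terms of $d$ and $\eta$.

By (A2) and translation invariance, there are therefore $v\in r\mathbb Z^k$ and an even $\Delta$ with
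$$\|v\|_\infty\le2\ell,\qquad|\Delta|\le2w,\qquad\Delta+s\|v\|_\infty\ge w-6sr, \tag{A3}$$
for which the following event $E(v)$ has probability at least some $\delta'=\delta'(d,\eta)>0$. A path within $\Lambda_{2\ell}\times[-2w,2w]$ leads from a site over $\Lambda_r$ at height at most $0$ to a site over $v+\Lambda_r$ at height at least $\Delta$.

By symmetry assume $v_1=\|v\|_\infty$. The event $E(\bar v)$, with $\bar v=(v_1,-v_2,\dots,-v_k)$, has the same probability.

Put $m_1=N/2$ and $m_2=N/2-2v_1$, both multiples of $n$. Choose even integers $t_j\in[sm_j+w/8,\,sm_j+w/4]$. Since $w/8\ge Ksn/1024$, Step 1 and Chebyshev's inequality give $\mathbb P(X_{m_j}\le t_j)\ge1/2$ for large $K$. Now chain together translates of the following events, each starting at the nominal position and level where the previous one ends:

1. $X_{m_1}\le t_1$;
2. a transfer, $E(v)$, a transfer, $E(\bar v)$, and a transfer;
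3. $X_{m_2}\le t_2$.

All seven events are decreasing and occur at deterministic locations. By Harris's inequality they hold together with probability at least $c_2:=\delta'^2/32$, which does not depend on $K$.

The second stage stays within lateral distance $5\ell$ of $m_1\hat e_1$ and within $5w$ of height $-t_1$, while $t_1,t_2>10w$. So the result is an $N$-route that never rises above $0$ or falls below its final height. By (A3) its depth is
$$t_1+t_2+3t-2\Delta\le sN-\tfrac32w+3t+12sr\le sN-w .$$
Thus $\mathbb P(X_N\le sN-w)\ge c_2$.

On the complementary event, bound $X_N$ by the sum $\Sigma$ of $K$ independent copies of $X_n$. We have $\mathbb E\Sigma\le sN$, and by (A1) its standard deviation is at most $15sN/\sqrt K$. As $w\ge sN/128$,
$$\mathbb EX_N\le sN-c_2w+\mathbb E(\Sigma-sN)_+\le sN(1-c_2/256)$$
for $K$ large. Finally $sN=K^{1-z}AN^z$. Choosing $z$ so close to 1 that $K^{1-z}(1-c_2/256)\le1$ closes the induction.

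**5. Proof of (b).** Put $N=8\ell$. Choose an even $t_1\le C\ell^z$ with $\mathbb P(X_{4\ell}\le t_1)\ge1/2$. Take a transfer of radius $\ell$ and depth $t\le C\ell^z$. Choose an even $H\le C\ell^z$ with $H-2t_1-2t>32AN^z$.

Let $U$ be the event that a path over $\Lambda_\ell$ leads from height at most $0$ to height at least $H$. Suppose $\mathbb P(U)>1/2$. Chain together the events $X_{4\ell}\le t_1$, a transfer, $U$, a transfer, and $X_{4\ell}\le t_1$.

For large $\ell$ we have $N>32AN^z$, so Harris's inequality gives $M_N>32AN^z$ with probability at least $1/32$. Since always $M_N\ge-X_N$, part (a) gives $\mu_N>0$. This contradicts (3).

So $U$ fails with probability at least $1/2$. When it fails, (1) provides a sheet with heights in $[1,H+1]$. ∎

## Appendix B: Proof of the upper bound on the relaxation time

We combine a Poincaré inequality of Martinelli and Toninelli [15], whose proof we include, with the hierarchical motion of the East model [16]. Such a combination was used for other models in Ref. [17].

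Let $\rho=\rho_c-\varepsilon$, take $R_0$ and $D$ from (5), and put $R_1=R_0^{10d}$. Let $u$ be the unit vector along $2e_1+s_{12}e_2$. It violates (8) for every $i$, so $\kappa(u)>0$.

Let $p_1$ be a lattice point nearest to $-(R_1+3\sqrt{R_1})u$. For $m\le D$ put
$$p_m=p_1-(m-1)e_1,\qquad B_m=B(p_m,R_1),\qquad W_m=B(p_m,3R_1).$$
For large $R_1$, the ball $B_1$ contains the part of $\{u\cdot x\le-4\sqrt{R_1}\}$ within distance $C\sqrt{R_1}$ of the origin. So by (2), if $B_1$ is vacant, culling inside $W_1$ vacates the origin.

Let $\chi_0$ indicate that both of the following hold:

- $G(p_m,R_1)$ occurs for every $m\le D$.
- For some $m_*\le D$, the ball $B(p_{m_*},R_0)$ is vacant and $G(p_{m_*},R)$ occurs for all $R_0\le R<R_1$.

By Proposition 2, the first condition fails with probability at most $D\exp(-R_1^{1/5})\le D^{-3}$. Candidates for $m_*$ spaced $5R_1$ apart are independent, and each succeeds with probability at least $\exp(-CR_0^d)$. So $\mathbb P(\chi_0=0)\le2D^{-3}$.

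The indicator $\chi_0$ depends on a set $V_0\subset\{u\cdot x<0\}$ of fewer than $D^2$ sites. Let $\chi_x$ and $V_x$ be the translates of $\chi_0$ and $V_0$.

**1. A Poincaré inequality.** Order the sites by $u\cdot x$, breaking ties lexicographically. Write $\mathbb E_V$ for the average over the sites in $V$, and $\prec x$ for the set of sites before $x$. For local $f$,
$$\operatorname{Var}f=\sum_xv_x,\qquad v_x=\mathbb E\operatorname{Var}_x(\mathbb E_{\prec x}f).$$
With $g=\mathbb E_{(\prec x)\setminus V_x}f$, we have
$$\mathbb E_{\prec x}f=\mathbb E_{\prec x}(\chi_xf)+\mathbb E_{V_x}((1-\chi_x)g).$$
Apply Jensen's inequality to the first term. In the second, subtract $\mathbb E_{V_x\cup\{x\}}g$ from $g$, which does not change the variance in $x$, and apply Cauchy–Schwarz. This gives
$$v_x\le2\mathbb E[\chi_x\operatorname{Var}_xf]+4D^{-3}\,\mathbb E\operatorname{Var}_{V_x\cup\{x\}}g .$$
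Expand the last variance in the same order. The term for a site $x'$ is the variance of a further average of $\mathbb E_{\prec x'}f$, so it is at most $v_{x'}$. Summing over $x$, and using $4D^{-1}\le1/2$, we get
$$\operatorname{Var}f\le4\sum_x\mathbb E[\chi_x\operatorname{Var}_xf]. \tag{B1}$$

**2. Moving the void.** Call a flip *legal* if its site is unsupported. Legal flips are reversible. If culling inside a finite set $W$ vacates a subset $S\subset W$, then a configuration and its version with $S$ vacant have the same outcome under that culling. They are therefore joined by at most $2|W|$ legal flips in $W$.

Suppose $\chi_0(\omega)=1$. For $I\subset\{1,\dots,D\}$, let $\omega_I$ be $\omega$ with the balls $B_m$, $m\in I$, made vacant. The preceding observation, applied in a single ball $W_m$ each time, provides three kinds of link:

- from $\omega$ to $\omega_{\{m_*\}}$;
- between $\omega_I$ and $\omega_{I\cup\{m\}}$, whenever $m+1\in I$;
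- from $\omega_I$ to the same configuration with the origin flipped, whenever $1\in I$.

Links of the second kind are East moves. From an element of $I$, we can toggle an index up to $2^J$ places below it in at most $3^J$ moves, with at most $J+1$ extra elements present at any time. To do so, recursively toggle the midpoint, then the target, and then the midpoint again.

Take $J=\lceil\log_2D\rceil$. Vacate $B_{m_*}$, then $B_1$, flip the origin, and undo the preceding links. The undoing is valid because $\chi_0$ does not depend on the origin. This flips the origin alone, using at most $D^3$ legal flips within distance $2D$.

Every intermediate configuration differs from $\omega$ in at most $J+4$ of the balls $W_m$. It therefore arises from at most $(D\,2^{|W_1|})^{J+4}$ configurations $\omega$, each of relative weight at most $C^{|W_1|(J+4)}$. Both factors are at most $\exp(R_0^C)$.

Telescoping $f$ along the flips and applying Cauchy–Schwarz gives
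$$\mathbb E[\chi_x\operatorname{Var}_xf]\le\exp(R_0^C)\sum_{|x'-x|\le2D}\mathbb E[c_{x'}\operatorname{Var}_{x'}f].$$
Summing over $x$ and using (B1) and (5), we conclude that $T_{\rm rel}\le\exp(\varepsilon^{-b})$ for some constant $b$. This completes the proof of the Theorem. ∎
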